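\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dg}{\operatorname{dg}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cR}{\mathcal{R}}

\title{\large{\bf A Structure Theorem for $\lambda$-Choosable Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a partition $\lambda=\{k_1,\ldots,k_q\}$ of an integer $|\lambda|$, a graph
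is $\lambda$-choosable if it can be colored from any lists that take $k_i$
colors from the $i$th of $q$ disjoint pools. For $q=1$, a theorem of Alon
[Random Structures Algorithms, 2000] describes such graphs: the choice number is
bounded if and only if the degeneracy is bounded. For general $q$, Fang and Xu
recently found one obstruction to $\lambda$-choosability, namely large minimum
$q$-codegree. We determine the general obstruction, up to a polylogarithmic
factor in the maximum degree.

A graph is $\lambda$-choosable if its vertices split into $q$ sets, each
inducing a graph of degeneracy less than $\min_i k_i$. We prove a converse: the
vertices of every $\lambda$-choosable graph of maximum degree $\Delta$ split
into $q$ sets, each inducing a graph of degeneracy
$O(|\lambda|^4\,2^{|\lambda|}\log^3\Delta)$. The base $2$ is optimal for every
$q$. In contrast with Alon's theorem, the dependence on $\Delta$ cannot be
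removed: if $q\geq3$ and $\lambda\neq\{1,\ldots,1\}$, then degeneracy
$\Omega(\log\Delta)$ may be unavoidable. The proof also gives a structure
theorem for ordinary list coloring. For every $r\geq2$, the fractional chromatic
number of a $k$-choosable graph can be brought below $r$ by deleting the edges
of a subgraph of degeneracy $O(k^4(r/(r-1))^k\log^3\Delta)$. The main tool is a
container argument that leaves no exceptional vertices.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs, and follow \cite{BM} for standard
notation. We write $[k]$ for $\{1,\ldots,k\}$ and $\chi_f$ for the fractional
chromatic number. A graph is \emph{$d$-degenerate} if each of its nonempty
subgraphs has a vertex of degree at most $d$. The least such $d\geq0$ is the
\emph{degeneracy} $\dg(G)$. A $d$-degenerate graph on $n$ vertices has at most
$dn$ edges.

The study of list coloring goes back to Vizing~\cite{Vizing} and to Erd\H{o}s,
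Rubin and Taylor~\cite{ERT}. Given a list $L(v)$ of colors at each vertex, an
\emph{$L$-coloring} is a proper coloring in which every vertex uses a color from
its list. A graph is \emph{$k$-choosable} if such a coloring exists whenever all
lists have size $k$, and the least such $k$ is its \emph{choice number}
$\ch(G)$.

Greedy coloring gives $\ch(G)\leq\dg(G)+1$. Alon~\cite{Alon2000} proved the
converse inequality $\ch(G)\geq(1/2-o(1))\log_2\dg(G)$, and Saxton and
Thomason~\cite{ST} raised the coefficient to its optimal value $1$. These
results show that graphs of bounded choice number are the same as graphs of
bounded degeneracy. Similar statements hold for defective and other generalized
list colorings~\cite{Kang,DPS}. Let $T_r(N)$ be the complete $r$-partite graph
with parts of size $N$. Its choice number has order $r\log N$ by a theorem of
Alon~\cite{Alon1992}, and Gazit and Krivelevich~\cite{GK} showed that it is
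$(1+o(1))\ln N/\ln(r/(r-1))$ for fixed $r$.

Zhu~\cite{Zhu} introduced a scale of coloring problems between proper coloring
and list coloring. Let $\lambda=\{k_1,\ldots,k_q\}$ be a multiset of positive
integers, called a partition, with sum $|\lambda|$. A
\emph{$\lambda$-assignment} draws its colors from $q$ disjoint pools
$X_1,\ldots,X_q$, and gives each vertex exactly $k_i$ colors from $X_i$ for
every $i$. A graph is \emph{$\lambda$-choosable} if it can be colored from every
$\lambda$-assignment. The partition $\{k\}$ gives $k$-choosability, and the
partition into $q$ ones gives $q$-colorability. For further work on this notion,
see \cite{GJWZ,GuZhu,ZhuZhu}.

Fang and Xu~\cite{FX} asked what Alon's theorem becomes in this setting. The
degeneracy is no longer an obstruction when $q\geq2$, since every $q$-colorable
graph is $\lambda$-choosable. They considered instead the minimum $q$-codegree
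$\delta_q(G)$, the least number of common neighbors of $q$ vertices. They proved
that $\delta_q(G)$ is bounded on $\lambda$-choosable graphs, by
$2^{(2q+o(1))|\lambda|}$ for fixed $q$, and they found the exponential growth
rate of the best bound when the parts of $\lambda$ are equal. For $q\geq2$,
however, $\delta_q(G)$ vanishes as soon as two vertices are at distance three.
So the codegree does not describe the $\lambda$-choosable graphs in the way that
the degeneracy describes the $k$-choosable ones. The aim of this paper is to
find such a description.

The natural candidate comes from partitions into degenerate graphs, as studied
by Lick and White~\cite{LW}. Let $\dg_q(G)$ be the least $d$ such that $V(G)$
has a partition into $q$ sets, possibly empty, each inducing a $d$-degenerate
graph. If $\dg_q(G)<\min_i k_i$, then $G$ is $\lambda$-choosable, because the
$i$th set can be colored greedily from the $i$th pool. Our main result is a
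converse.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a partition with $q$ parts, and let $G$ be a
$\lambda$-choosable graph of maximum degree $\Delta\geq2$. Then
\[
 \dg_q(G)\leq 2^{17}\,|\lambda|^4\,2^{|\lambda|}\,\lceil\log_2\Delta\rceil^3 .
\]
\end{theorem}

Large codegree is a special case of this obstruction. Indeed, take a partition
into $q$ sets inducing $d$-degenerate graphs, and choose from each nonempty set
a vertex with at most $d$ neighbors in that set. The chosen vertices have at
most $qd$ common neighbors, so $\delta_q(G)\leq q\dg_q(G)$.
Theorem~\ref{thm:main} also shows that a $\lambda$-choosable graph on $n$
vertices becomes $q$-colorable after the deletion of $O_\lambda(n\log^3\Delta)$
edges.

The same proof gives information about ordinary list coloring.

\begin{theorem}\label{thm:fractional}
Let $r\geq2$ be a real number, and let $G$ be a $k$-choosable graph of maximum
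degree $\Delta\geq2$. Then $G$ has a subgraph $H$ such that
\[
 \chi_f(G-E(H))<r
 \quad\text{and}\quad
 \dg(H)\leq 2^{17}\,k^4\left(\frac{r}{r-1}\right)^k\lceil\log_2\Delta\rceil^3 .
\]
\end{theorem}

For $r=2$, the subgraph $H$ must contain every edge, and we obtain the bound of
Saxton and Thomason up to an additive term $O(\log\log\Delta)$. For
$G=T_r(N)$, we obtain the lower bound of Gazit and Krivelevich. The bases of the
exponentials in both theorems are optimal, as the following proposition shows.

\begin{proposition}\label{prop:base}
Let $\lambda$ be a partition with $q$ parts, and let
$m=\lceil\sqrt{q|\lambda|}\,\rceil$. If $|\lambda|\geq4m$, then there is a
$\lambda$-choosable graph $G$ on at most $2^{|\lambda|}$ vertices with
\[
 \dg_q(G)\geq 2^{|\lambda|-4m}/q.
\]
Moreover, let $r\geq2$, $k$ and $N$ be positive integers with
$rN<(r/(r-1))^k$. Then $T_r(N)$ is $k$-choosable, and every subgraph $H$ with
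$\chi_f(T_r(N)-E(H))<r$ satisfies $\dg(H)\geq N/r$.
\end{proposition}

Alon's theorem suggests that $\dg_q(G)$ might be bounded in terms of $\lambda$
alone. This is true for $q=1$, and it is trivially true when all parts of
$\lambda$ equal $1$. Our next result shows that it fails for every other
partition with at least three parts.

\begin{theorem}\label{thm:degree}
Let $\lambda$ be a partition with $q\geq3$ parts, not all equal to $1$. For every
positive integer $d$, there is a $\lambda$-choosable graph $G$ on at most
$2^{4qd}$ vertices with $\dg_q(G)\geq d$.
\end{theorem}

Thus, for each such $\lambda$, the largest value of $\dg_q$ on
$\lambda$-choosable graphs of maximum degree at most $\Delta$ lies between
$\Omega(\log\Delta)$ and $O(\log^3\Delta)$.

Following \cite{FX}, let $\ch^{(q)}(G)$ be the least $k$ such that $G$ is
$\lambda$-choosable for the partition $\lambda$ with $q$ parts equal to $k$. For
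this parameter we obtain a two-sided estimate.

\begin{corollary}\label{cor:choice}
Let $G$ be a graph of maximum degree $\Delta\geq2$ that is not $q$-colorable.
Then
\[
 \frac1q\Bigl(\log_2\dg_q(G)-7\log_2\lceil\log_2\Delta\rceil-17\Bigr)
 \leq\ch^{(q)}(G)\leq\dg_q(G)+1 .
\]
For every fixed $q$, the coefficient $1/q$ is best possible.
\end{corollary}

\begin{proof}
The upper bound was observed above. Let $k=\ch^{(q)}(G)$ and
$\ell=\lceil\log_2\Delta\rceil$. If $qk\geq\ell$, then the lower bound follows
from $\dg_q(G)\leq\Delta$. Otherwise Theorem~\ref{thm:main} gives
$\dg_q(G)\leq2^{17}\ell^7\,2^{qk}$, and we take logarithms.

Now fix $q$, let $k\to\infty$, and apply Proposition~\ref{prop:base} to the
partition with $q$ parts equal to $k$. The resulting graph has
$\ch^{(q)}(G)\leq k$, $\log_2\dg_q(G)\geq(1-o(1))qk$ and $\log_2\Delta\leq qk$.
Hence $1/q$ cannot be replaced by a larger constant.
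\end{proof}

We have not determined the correct power of $\log\Delta$ in
Theorem~\ref{thm:main}, and we do not know whether any dependence on $\Delta$ is
needed for $q=2$. Since the bounds in \cite{Alon2000,FX} do not involve
$\Delta$, they are not consequences of Theorem~\ref{thm:main} for graphs of very
large maximum degree.

Sections~\ref{sec:base} and~\ref{sec:degree} contain the constructions for
Proposition~\ref{prop:base} and Theorem~\ref{thm:degree}.
Section~\ref{sec:main} is independent of them and contains the proofs of
Theorems~\ref{thm:main} and~\ref{thm:fractional}.

\section{Proof of Proposition~\ref{prop:base}}\label{sec:base}

For a graph $F$, let $F[N]$ be obtained by replacing each vertex $x$ with an
independent set $B_x$ of size $N$, and each edge with a complete bipartite
graph.

Both parts use the usual random labeling of colors. Suppose that the vertices of
$F$ are $m$-subsets of $[a]$, that adjacent vertices are disjoint, and that
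\begin{equation}\label{eq:first-moment}
 N\,|V(F)|\left(1-\frac ma\right)^k<1 .
\end{equation}
We claim that $F[N]$ is $k$-choosable. Given lists of size $k$, label the colors
independently and uniformly from $[a]$. A vertex of $B_x$ has no color with a
label in $x$ with probability $(1-m/a)^k$. By \eqref{eq:first-moment}, there is
a labeling for which every vertex has such a color. Using these colors gives a
proper coloring, since adjacent vertices use colors with different labels.

For the first part, let $k=|\lambda|$, $a=2m+q-1$ and $N=2^{k-4m}$. Let $F$ be
the Kneser graph, in which the $m$-subsets of $[a]$ are adjacent when they are
disjoint. By Lov\'asz's theorem~\cite{Lovasz}, $\chi(F)=a-2m+2=q+1$. Since
$k\geq q$, we have $m\geq q$, and so $|V(F)|\leq2^{3m-1}$. Also,
\[
 \left(1-\frac ma\right)^k
 =2^{-k}\left(1+\frac{q-1}{a}\right)^k
 \leq2^{-k}e^{qk/(2m)}\leq2^{-k}e^{m/2}\leq2^{m-k}.
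\]
Hence \eqref{eq:first-moment} holds. The graph $G=F[N]$ is therefore
$k$-choosable, and in particular $\lambda$-choosable. It has at most $2^k$
vertices.

Take any partition of $V(G)$ into $q$ sets. Assign to each $x\in V(F)$ a set of
the partition that contains at least $N/q$ vertices of $B_x$. As $\chi(F)>q$,
two adjacent vertices of $F$ are assigned the same set. This set contains a
complete bipartite graph of minimum degree at least $N/q$. Thus
$\dg_q(G)\geq N/q$.

For the second part, take $m=1$, $a=r$ and $F=K_r$. Then
\eqref{eq:first-moment} shows that $T_r(N)$ is $k$-choosable. If
$\chi_f(T_r(N)-E(H))<r$, then $H$ contains an edge of every $r$-clique of
$T_r(N)$. There are $N^r$ such cliques, and each edge lies in $N^{r-2}$ of them.
So $H$ has at least $N^2$ edges and at most $rN$ vertices, which gives
$\dg(H)\geq N/r$.

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

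We may assume that $k_3\geq2$. We construct a graph containing a complete
bipartite graph with sides $U$ and $U'$. In every partition into $q$ sparse
sets, large subsets of both $U$ and $U'$ will be forced into the same set, which
is a contradiction. On the other hand, these subsets may be selected freely.
Once the lists are known, we can select them so that the edges between them
cause no conflict. The selection is made by an odd cycle, as in the familiar
disjunction gadgets for $3$-coloring~\cite{GJS}.

Let $s=qd$, and let $U$ and $U'$ be disjoint sets of size $2s$. Choose an odd
integer $m$ with $\binom{2s}{s}\leq m\leq4^s$. Let $S_1,\ldots,S_m$ list all
$s$-subsets of $U$, and let $S'_1,\ldots,S'_m$ list all $s$-subsets of $U'$,
with repetitions allowed.

Let $F$ be the graph consisting of a clique $p_1,\ldots,p_q$, two cycles
$y_1\cdots y_m$ and $y'_1\cdots y'_m$, and vertices $z_j,z'_j$ for $j\in[m]$,
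with the following further edges. The vertex $z_j$ is adjacent to $y_j$ and
$p_3$, and $z'_j$ is adjacent to $y'_j$ and $p_3$. Each $p_i$ with $i\geq4$ is
adjacent to all other vertices of $F$.

The graph $G$ is obtained from $F[s]$ by adding $U\cup U'$ and joining
completely
\begin{enumerate}[label=(\roman*)]
\item $U$ to $U'$,
\item $U$ to $B_{p_i}$ for $i\notin\{1,3\}$, and $U'$ to $B_{p_i}$ for
$i\notin\{2,3\}$,
\item $S_j$ to $B_{z_j}$, and $S'_j$ to $B_{z'_j}$, for every $j\in[m]$.
\end{enumerate}
The number of vertices is $s(q+4m+4)\leq9s\cdot4^s\leq2^{4s}$.

We first show that $\dg_q(G)\geq d$. Suppose that $V_1,\ldots,V_q$ is a
partition of $V(G)$ into sets inducing $(d-1)$-degenerate graphs. Then no $V_i$
contains $K_{d,d}$. For $x\in V(F)$, choose $f(x)\in[q]$ with
$|B_x\cap V_{f(x)}|\geq d$. The map $f$ is a proper coloring of $F$, and we may
assume that $f(p_i)=i$ for all $i$. Then $f(y_j)\in\{1,2,3\}$ and
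$f(z_j)\in\{1,2\}$ for all $j$. The odd cycle $y_1\cdots y_m$ must use the color
$2$, so $f(z_j)=1$ for some $j$.

The set $S_j$ is completely joined to $B_{z_j}$ and to $B_{p_i}$ for
$i\notin\{1,3\}$. Hence $|S_j\cap V_i|<d$ for every $i\neq3$, and so
$|U\cap V_3|\geq d$. Exchanging the roles of $1$ and $2$ gives
$|U'\cap V_3|\geq d$. Thus $V_3$ contains $K_{d,d}$, a contradiction.

We now show that $G$ is $\lambda$-choosable. Let $L$ be a $\lambda$-assignment
with pools $X_1,\ldots,X_q$, and let $Y$ be a uniformly random subset of $X_3$.
Call $u\in U$ \emph{bad} if $L(u)$ misses $Y$, and call $u\in U'$ \emph{bad} if
$L(u)$ misses $X_3\setminus Y$. Since $k_3\geq2$, each of these $4s$ vertices is
bad with probability at most $1/4$. Fix $Y$ so that at most $s$ vertices are
bad. Then there are $j,j'\in[m]$ such that $S_j\cup S'_{j'}$ contains no bad
vertex.

Define a proper coloring $f$ of $F$ as follows. Let $f(p_i)=i$, $f(z_j)=1$ and
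$f(y_j)=2$. Let $f(z_h)=2$ for $h\neq j$, and color the path formed by the
vertices $y_h$, $h\neq j$, alternately with $1$ and $3$. Color the primed
vertices in the same way, using $j'$ in place of $j$ and exchanging $1$ and $2$.

Put $B_x$ into $V_{f(x)}$ for every $x\in V(F)$. Put $U\setminus S_j$ into
$V_1$, $U'\setminus S'_{j'}$ into $V_2$, and $S_j\cup S'_{j'}$ into $V_3$. The
only edges inside a set of this partition are those between $S_j$ and
$S'_{j'}$. Color $S_j$ from $Y$, color $S'_{j'}$ from $X_3\setminus Y$, and give
every other vertex of $V_i$ any color of its list in $X_i$. This is an
$L$-coloring of $G$, which completes the proof.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:fractional}}
\label{sec:main}

Both theorems follow from a statement about arbitrary distributions of lists.
Let $X$ be a set of $t$ colors, let $\mu$ be a probability distribution on the
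nonempty subsets of $X$, and let $0<\eta<1$. We call a set $A\subseteq X$
\emph{thin} if a list drawn from $\mu$ is disjoint from $A$ with probability at
least $\eta$. Subsets of thin sets are thin, and $X$ is not thin.

\begin{theorem}\label{thm:general}
Let $G$ be a graph of maximum degree $\Delta\geq\max\{t,2\}$, and let
$\ell=\lceil\log_2\Delta\rceil$. Suppose that $G$ has an $L$-coloring whenever
all lists $L(v)$ belong to the support of $\mu$. Then there are sets
$A(v)\subseteq X$, $v\in V(G)$, such that
\begin{enumerate}[label=(\alph*)]
\item no set $A(v)$ is thin,
\item for every $c\in X$, the set $\{v:c\in A(v)\}$ induces a graph of
degeneracy less than $4100\,t\ell^3/\eta$.
\end{enumerate}
\end{theorem}

We begin with an outline. The starting point is Alon's use of random
lists~\cite{Alon2000}, in the container form developed by Saxton and
Thomason~\cite{ST} and used for $\lambda$-choosability in~\cite{FX}. For the
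container method, see also \cite{KW,BMS}. Each color class of an $L$-coloring is
enlarged to a sparse set with a short description, and $A(v)$ is the set of
colors whose enlarged class contains $v$. The lists are random and each $L(v)$
meets $A(v)$, so few of the sets $A(v)$ can be thin.

This leaves a small set of exceptional vertices, which we cannot afford. For
instance, the blow-up of a long odd cycle becomes bipartite after the deletion
of an arbitrarily small proportion of its vertices. Nor can we simply apply the
argument again to the exceptional set. That set depends on the lists, and it may
have many edges to the rest of the graph.

To overcome this, we give every vertex a level, and every level its own
description. A vertex whose set becomes thin moves up one level and discards its
old description. Whenever an enlarged color class contains a dense subgraph, we
show that one of the levels can be shrunk substantially by a short addition to
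its description. It follows that the levels decrease geometrically in size, and
so the procedure ends with no exceptional vertex.

Until Subsection~\ref{subsec:completion}, we work under the hypotheses of
Theorem~\ref{thm:general}. Write $V=V(G)$, and let
\[
 K=\frac{10\ell}{\eta},\qquad B=\lceil4Kt\rceil,\qquad
 M=2\ell+3,\qquad D=4M^2B .
\]
Since $M\leq5\ell$ and $B\leq41\ell t/\eta$, we have $D\leq4100\,t\ell^3/\eta$.

\subsection{Deletion rules and the choice of lists}

The descriptions are built from rules of the following kind.

\begin{definition}
A \emph{rule} is a triple $(c,S,h)$ with $c\in X$,
$\varnothing\neq S\subseteq V$ and $h\in\{1,M\}$. It \emph{deletes $c$ at $v$}
if $|N(v)\cap S|\geq h$. A \emph{system} is a set $\cR$ of rules, and its cost
is
\[
 \cost(\cR)=\sum_{(c,S,h)\in\cR}|S|.
\]
We write $A_\cR(v)$ for the set of colors that are not deleted at $v$ by any
rule of $\cR$. The vertex $v$ is \emph{thin for $\cR$} if $A_\cR(v)$ is thin.
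\end{definition}

We use the Lov\'asz Local Lemma~\cite{EL} in the following form, which can be
found in~\cite[Chapter~5]{AS}.

\begin{lemma}\label{lem:local}
Consider finitely many events, each determined by a specified subset of a family
of independent random variables. For an event $E$, let $\Gamma(E)$ be the set of
the other events that share a variable with $E$. Suppose that there are numbers
$x_E\in[0,1)$ such that $\Prob(E)\leq x_E\prod_{E'\in\Gamma(E)}(1-x_{E'})$ for
every $E$. Then with positive probability none of the events occurs.
\end{lemma}

The next lemma provides the only list assignment that we shall need.

\begin{lemma}\label{lem:lists}
There is a list assignment $L$, with all lists in the support of $\mu$, that has
the following property. If $\cR$ is a system with
$L(v)\cap A_\cR(v)\neq\varnothing$ for every $v\in V$, then at most
$K\cost(\cR)$ vertices are thin for $\cR$.
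\end{lemma}

\begin{proof}
A \emph{node} of a system $\cR$ is a pair $(R,u)$, where $R=(c,S,h)\in\cR$ and
$u\in S$. We call $u$ the vertex of the node. The number of nodes is
$\cost(\cR)$. Join two nodes if their vertices are at distance at most $2$ in
$G$, where distance $0$ is allowed. A nonempty system is \emph{connected} if the
resulting graph is connected and the nodes of each single rule also induce a
connected subgraph.

It is enough to obtain the property for connected systems. To see this, take any
system, and split each rule into several rules with the same $c$ and $h$,
according to the components formed by its nodes. Any two vertices of $N(v)$ are
at distance at most $2$. So the splitting changes no set $A_\cR(v)$, and it does
not increase the cost. The components of the graph on all nodes now divide the
system into connected systems $\cR^1,\ldots,\cR^p$. For each $v$, either
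$A_\cR(v)=X$, or $A_\cR(v)=A_{\cR^j}(v)$ for some $j$. Also
$A_\cR(v)\subseteq A_{\cR^j}(v)$ for all $j$. Hence each $\cR^j$ inherits the
hypothesis of the lemma, and we may add up the bounds for $\cR^1,\ldots,\cR^p$.

Say that a system \emph{involves} $v$ if one of its nodes has its vertex in
$N(v)$. A system of cost $m$ involves at most $m\Delta$ vertices, and it
involves every vertex that is thin for it.

We count the connected systems of cost $m$ that involve a given vertex $v$. The
graph on the nodes of such a system has a spanning tree in which the nodes of
each rule form a subtree. Root this tree at a node whose vertex lies in $N(v)$.
The system is determined by the following data.
\begin{enumerate}[label=(\arabic*)]
\item The shape of the rooted tree, with at most $4^m$ choices.
\item The vertex of the root, with at most $\Delta$ choices.
\item For every other node, its vertex given that of its parent, and whether it
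belongs to the same rule as its parent. There are at most $2(\Delta^2+1)$
choices per node.
\item For every node, the values of $c$ and $h$ in its rule, with $2t$ choices
per node.
\end{enumerate}
Since $t\leq\Delta$, there are at most $\Delta(32\Delta^3)^m$ such systems.

Draw the lists $L(v)$ independently from $\mu$. For every connected system $\cR$
that has cost $m$ and more than $Km$ thin vertices, let $E_\cR$ be the event
that $L(v)$ meets $A_\cR(v)$ for every vertex $v$ that is thin for $\cR$. This
event is determined by the lists of the vertices involved in $\cR$, and
\[
 \Prob(E_\cR)\leq(1-\eta)^{Km}\leq e^{-10\ell m}.
\]
Let $x_\cR=e^{(1-10\ell)m}$. From $\Delta\leq2^\ell$ we get
$e^{10\ell}\geq128e\Delta^5$. Hence, for each vertex $v$,
\[
 \sum_{\cR\text{ involves }v}x_\cR
 \leq\Delta\sum_{m\geq1}\bigl(32\Delta^3e^{1-10\ell}\bigr)^m
 \leq\Delta\sum_{m\geq1}(4\Delta^2)^{-m}\leq\frac1{2\Delta}.
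\]
If $\cR$ has cost $m$, then the numbers $x_{\cR'}$ for the events in
$\Gamma(E_\cR)$ therefore sum to at most $m/2$. Using $1-x\geq e^{-2x}$ for
$0\leq x\leq1/2$, we obtain
\[
 x_\cR\prod_{E_{\cR'}\in\Gamma(E_\cR)}(1-x_{\cR'})
 \geq x_\cR\,e^{-m}\geq\Prob(E_\cR).
\]
By Lemma~\ref{lem:local}, some outcome avoids all the events $E_\cR$. This
outcome has the required property.
\end{proof}

Fix $L$ as in Lemma~\ref{lem:lists}. By the hypothesis of
Theorem~\ref{thm:general}, $G$ has an $L$-coloring $\phi$, which we also fix. A
rule is \emph{sound} if there is no vertex $v$ at which it deletes $\phi(v)$. If
all rules of $\cR$ are sound, then $\phi(v)\in L(v)\cap A_\cR(v)$ for every $v$.
Consequently,
\begin{equation}\label{eq:thin}
 |\{v:v\text{ is thin for }\cR\}|\leq K\cost(\cR)
 \quad\text{for every system $\cR$ of sound rules.}
\end{equation}

\subsection{Finding an efficient rule}

We next show that a dense subgraph always yields a sound rule with many
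deletions on one level. The first case of the proof is the basic step of the
Kleitman--Winston algorithm~\cite{KW}. In the second case we describe vertices
of large degree by means of a random sample, an idea that is familiar from
Sapozhenko's work on graph containers~\cite{Sapozhenko}. We use the Chernoff
bound $\Prob(Z<\Ex Z/2)\leq e^{-\Ex Z/8}$ for a binomial random variable $Z$;
see~\cite[Appendix~A]{AS}.

\begin{lemma}\label{lem:rule}
Suppose that $V$ is partitioned into sets $V_0,V_1,\ldots$ so that every
neighborhood $N(v)$ meets at most $M$ of them. Let $c\in X$, and let
$W\subseteq V$ satisfy $\dg(G[W])\geq D$. Then there are an index $i$ and a
sound rule $(c,S,h)$ that deletes $c$ at no fewer than $B|S|$ vertices of
$W\cap V_i$.
\end{lemma}

\begin{proof}
Let $I=\phi^{-1}(c)$. We distinguish two cases.

\medskip\noindent
\textbf{Case 1.} Some $w\in I$ has at least $BM$ neighbors in $W$.
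\medskip

At least $B$ of these neighbors lie in the same set $V_i$. The rule
$(c,\{w\},1)$ deletes $c$ at all of them. It is sound because $I$ is
independent.

\medskip\noindent
\textbf{Case 2.} Every $w\in I$ has fewer than $BM$ neighbors in $W$.
\medskip

Choose a nonempty set $U\subseteq W$ such that $G[U]$ has minimum degree at
least $D$. Let $T_0$ contain each vertex of $U$ independently with probability
$p=1/(2BM)$. Call $w\in I$ \emph{overloaded} if it has at least $M$ neighbors in
$T_0$. For each $w\in I$, the probability of this is at most
\[
 \binom{BM}{M}p^M\leq2^{-M}\leq\frac1{8\Delta^2}.
\]
Let $T$ be obtained from $T_0$ by removing all neighbors of overloaded vertices.
Then every vertex of $I$ has fewer than $M$ neighbors in $T$.

Let $Y$ be the set of vertices of $U$ with at least $M$ neighbors in $T$. Fix
$y\in U$. The variable $|N(y)\cap T_0|$ is binomial with mean at least $pD=2M$.
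It is therefore less than $M$ with probability at most
$e^{-M/4}\leq e^{-5/4}<0.3$. At most $\Delta^2$ vertices have a neighbor in
$N(y)$, so with probability at least $7/8$ none of them is overloaded. In that
case $N(y)\cap T=N(y)\cap T_0$. It follows that $\Prob(y\in Y)>1/2$, and hence
\[
 \Ex\bigl(|Y|-BM|T|\bigr)>\frac{|U|}2-BMp|U|=0 .
\]
Fix an outcome with $|Y|>BM|T|$.

For each $i$, let $Y_i=Y\cap V_i$, and let $S_i$ be the set of vertices of $T$
with a neighbor in $Y_i$. Every vertex of $T$ belongs to at most $M$ of the sets
$S_i$, so
\[
 \sum_i|Y_i|>BM|T|\geq B\sum_i|S_i| .
\]
Thus $|Y_i|>B|S_i|$ for some $i$. Each vertex of $Y_i$ has at least $M$
neighbors in $S_i$. So $S_i$ is nonempty, and the rule $(c,S_i,M)$ deletes $c$
at every vertex of $Y_i$. This rule is sound because $S_i\subseteq T$.
\end{proof}

\subsection{The level algorithm}

We now prove Theorem~\ref{thm:general}. The algorithm maintains a nonnegative
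integer for each vertex, called its \emph{level}, and a system $\cR_i$ of sound
rules for each $i\geq0$. A vertex $v$ of level $i$ is subject only to the rules
of $\cR_i$, and we write $A(v)=A_{\cR_i}(v)$.

Initially all levels are $0$ and all systems are empty. At each step, we perform
the first applicable operation below, making any choices arbitrarily. We stop
when no operation applies.
\begin{enumerate}[label=(O\arabic*),ref=(O\arabic*),leftmargin=3em]
\item\label{op:thin} If some set $A(v)$ is thin, increase the level of $v$ by
one.
\item\label{op:neighbor} If some vertex $v$ of level $i$ has a neighbor of level
at least $i+\ell+2$, increase the level of $v$ by one.
\item\label{op:rule} If some color $c$ is such that $W=\{v:c\in A(v)\}$ satisfies
$\dg(G[W])\geq D$, apply Lemma~\ref{lem:rule} with $V_i$ the set of vertices of
level $i$. Add the resulting rule to $\cR_i$, where $i$ is the index given by the
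lemma.
\end{enumerate}
When \ref{op:rule} is performed, \ref{op:neighbor} does not apply, so the levels
of adjacent vertices differ by at most $\ell+1$. Every neighborhood then meets
at most $2\ell+3=M$ levels, as Lemma~\ref{lem:rule} requires.

If the algorithm stops, then no set $A(v)$ is thin, and for every $c$ the set
$\{v:c\in A(v)\}$ induces a graph of degeneracy less than $D$. It remains to
prove that the algorithm stops.

\begin{lemma}\label{lem:levels}
At any stage of the algorithm, let $n_i$ be the number of vertices of level at
least $i$. Then, for every $i\geq0$,
\[
 \cost(\cR_i)\leq\frac{t\,n_i}{B}
 \quad\text{and}\quad
 n_{i+1}\leq\frac{n_i}2 .
\]
\end{lemma}

\begin{proof}
Levels never decrease, and rules are never removed. When a rule $(c,S,h)$ is
added to $\cR_i$, the color $c$ leaves $A_{\cR_i}(v)$ for at least $B|S|$
vertices $v$ that have level $i$ at that time. This happens at most once for
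each pair $(v,c)$, and all these vertices now have level at least $i$. Hence
$B\cost(\cR_i)\leq t\,n_i$, which is the first inequality.

Every vertex of level at least $i+1$ was at some time moved from level $i$ to
level $i+1$. If it was moved by \ref{op:thin}, then it was thin for $\cR_i$ at
that time, and it is still thin for the present system $\cR_i$. By
\eqref{eq:thin} and the first inequality, the number of such vertices is at most
$Kt\,n_i/B\leq n_i/4$. If it was moved by \ref{op:neighbor}, then it has a
neighbor of level at least $i+\ell+2$. Therefore
\begin{equation}\label{eq:recursion}
 n_{i+1}\leq\frac{n_i}4+\Delta\,n_{i+\ell+2}.
\end{equation}

We deduce the second inequality by downward induction on $i$. It holds for all
large $i$, since only finitely many steps have been performed and so $n_i=0$ for
large $i$. Suppose that it holds for all indices greater than $i$. Then
\[
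 n_{i+\ell+2}\leq2^{-(\ell+1)}n_{i+1}\leq\frac{n_{i+1}}{2\Delta}.
\]
By \eqref{eq:recursion}, we have $n_{i+1}\leq n_i/4+n_{i+1}/2$, that is,
$n_{i+1}\leq n_i/2$.
\end{proof}

By Lemma~\ref{lem:levels}, $n_i\leq2^{-i}|V|$ at every stage. Hence the sum of
the levels of all vertices never exceeds $|V|$, and $\sum_i\cost(\cR_i)$ never
exceeds $2t|V|/B$. Operations \ref{op:thin} and \ref{op:neighbor} increase the
first sum by one. The rule added in \ref{op:rule} makes a new deletion, so it
was not already in $\cR_i$, and the second sum increases by at least one. The
algorithm therefore stops, and Theorem~\ref{thm:general} is proved.

\subsection{Completion of the proofs}\label{subsec:completion}

We treat Theorems~\ref{thm:main} and~\ref{thm:fractional} together. Let
$\lambda=\{k_1,\ldots,k_q\}$, let $k=|\lambda|$, and let $r\geq2$. Let $G$ be a
$\lambda$-choosable graph of maximum degree $\Delta\geq2$, and let
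$\ell=\lceil\log_2\Delta\rceil$. If $\Delta<2k^2$, then both theorems follow from
$\dg(G)\leq\Delta$, with $H=G$ in Theorem~\ref{thm:fractional}. So assume that
$\Delta\geq2k^2$.

Take disjoint pools $X_1,\ldots,X_q$ with $|X_i|=2kk_i$. Their union $X$ has
$t=2k^2$ colors. Let $\mu$ be the distribution of the union of independent
uniformly random $k_i$-subsets of the pools $X_i$. Any assignment of lists from
the support of $\mu$ is a $\lambda$-assignment. Let
\[
 \eta=\frac12\left(1-\frac1r\right)^k .
\]

Suppose that $A\subseteq X$ satisfies $|A\cap X_i|\leq|X_i|/r$ for every $i$.
Since $(1-1/r)|X_i|\geq kk_i$, a random list misses $A$ with probability at
least
\begin{align*}
 \prod_{i=1}^q\prod_{j=0}^{k_i-1}\frac{(1-1/r)|X_i|-j}{|X_i|}
 &\geq\left(1-\frac1r\right)^k\,
 \prod_{i=1}^q\prod_{j=0}^{k_i-1}\left(1-\frac{j}{kk_i}\right)\\
 &\geq\left(1-\frac1r\right)^k\left(1-\sum_{i=1}^q\frac{k_i-1}{2k}\right)
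 \geq\eta .
\end{align*}
Thus every such set $A$ is thin.

Let $A(v)$, $v\in V(G)$, be the sets given by Theorem~\ref{thm:general}. As they
are not thin, every vertex $v$ has an index $i(v)\in[q]$ with
\begin{equation}\label{eq:large-pool}
 |A(v)\cap X_{i(v)}|>\frac{|X_{i(v)}|}{r}.
\end{equation}
Let $H$ be the spanning subgraph of $G$ formed by the edges $uv$ with
$A(u)\cap A(v)\neq\varnothing$. Its edges are covered by $t$ graphs of
degeneracy less than $4100\,t\ell^3/\eta$, one for each color. So every subgraph
of $H$ on $n'$ vertices has at most $4100\,t^2\ell^3n'/\eta$ edges, and
\[
 \dg(H)\leq\frac{8200\,t^2\ell^3}{\eta}
 \leq2^{17}k^4\left(\frac r{r-1}\right)^k\ell^3 .
\]

To prove Theorem~\ref{thm:main}, take $r=2$ and partition $V(G)$ according to
the value of $i(v)$. If $i(u)=i(v)$, then $A(u)$ and $A(v)$ each contain more
than half of the same pool by \eqref{eq:large-pool}, so they intersect. Hence
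every edge inside a set of the partition belongs to $H$, and
$\dg_q(G)\leq\dg(H)$.

To prove Theorem~\ref{thm:fractional}, take $\lambda=\{k\}$. For every $c\in X$,
the set $\{v:c\in A(v)\}$ is independent in $G-E(H)$. By \eqref{eq:large-pool},
every vertex lies in more than $t/r$ of these $t$ sets. Hence
$\chi_f(G-E(H))<r$. This completes the proofs of both theorems.

\begingroup
\small
\begin{thebibliography}{99}

\bibitem{Alon1992}
N.~Alon,
Choice numbers of graphs: a probabilistic approach,
\emph{Combin. Probab. Comput.} 1 (1992), 107--114.

\bibitem{Alon2000}
N.~Alon,
Degrees and choice numbers,
\emph{Random Structures Algorithms} 16 (2000), 364--368.

\bibitem{AS}
N.~Alon and J.~H. Spencer,
\emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BMS}
J.~Balogh, R.~Morris and W.~Samotij,
Independent sets in hypergraphs,
\emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{BM}
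J.~A. Bondy and U.~S.~R. Murty,
\emph{Graph Theory}, Springer, 2008.

\bibitem{DPS}
Z.~Dvo\v{r}\'ak, J.~Pek\'arek and J.-S. Sereni,
On generalized choice and coloring numbers,
arXiv:1801.06824.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz,
Problems and results on 3-chromatic hypergraphs and some related questions,
in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin and H.~Taylor,
Choosability in graphs,
\emph{Congr. Numer.} 26 (1979), 125--157.

\bibitem{FX}
C.~Fang and R.~Xu,
Codegree thresholds for $\lambda$-choosability of graphs,
arXiv:2608.16740.

\bibitem{GJS}
M.~R. Garey, D.~S. Johnson and L.~Stockmeyer,
Some simplified NP-complete graph problems,
\emph{Theoret. Comput. Sci.} 1 (1976), 237--267.

\bibitem{GK}
N.~Gazit and M.~Krivelevich,
On the asymptotic value of the choice number of complete multi-partite graphs,
\emph{J. Graph Theory} 52 (2006), 123--134.

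\bibitem{GJWZ}
Y.~Gu, Y.~Jiang, D.~R. Wood and X.~Zhu,
Refined list version of Hadwiger's conjecture,
\emph{SIAM J. Discrete Math.} 37 (2023), 1738--1750.

\bibitem{GuZhu}
Y.~Gu and X.~Zhu,
Girth and $\lambda$-choosability of graphs,
\emph{J. Graph Theory} 103 (2023), 493--501.

\bibitem{Kang}
R.~J. Kang,
Improper choosability and Property B,
\emph{J. Graph Theory} 73 (2013), 342--353.

\bibitem{KW}
D.~J. Kleitman and K.~J. Winston,
On the number of graphs without 4-cycles,
\emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{LW}
D.~R. Lick and A.~T. White,
$k$-degenerate graphs,
\emph{Canad. J. Math.} 22 (1970), 1082--1096.

\bibitem{Lovasz}
L.~Lov\'asz,
Kneser's conjecture, chromatic number, and homotopy,
\emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{Sapozhenko}
A.~A. Sapozhenko,
On the number of connected subsets with given cardinality of the boundary in
bipartite graphs,
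\emph{Metody Diskret. Analiz.} 45 (1987), 42--70 (in Russian).

\bibitem{ST}
D.~Saxton and A.~Thomason,
Hypergraph containers,
\emph{Invent. Math.} 201 (2015), 925--992.

\bibitem{Vizing}
V.~G. Vizing,
Coloring the vertices of a graph in prescribed colors,
\emph{Diskret. Analiz} 29 (1976), 3--10 (in Russian).

\bibitem{ZhuZhu}
J.~Zhu and X.~Zhu,
Chromatic $\lambda$-choosable and $\lambda$-paintable graphs,
\emph{J. Graph Theory} 98 (2021), 642--652.

\bibitem{Zhu}
X.~Zhu,
A refinement of choosability of graphs,
\emph{J. Combin. Theory Ser. B} 141 (2020), 143--164.

\end{thebibliography}
\endgroup
\end{document}
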